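\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\O{\mathcal{O}}
\def\SL{\mathrm{SL}}
\def\til#1{\widetilde{#1}}
\def\pf{\par\smallskip\textit{Proof.}\ }
\def\qed{\hfill$\square$\par}
\newcounter{state}[section]
\renewcommand{\thestate}{\arabic{section}.\arabic{state}}
\newcommand{\sect}[1]{\par\bigskip\refstepcounter{section}{\bf\thesection.\ #1}\par\nopagebreak}
\newcommand{\para}[1]{\par\medskip\refstepcounter{state}{\bf\thestate.}\ {\it #1.}\ }
\newcommand{\stat}[1]{\par\medskip\refstepcounter{state}{\bf\thestate.\ #1.}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\sf The Moore bound is asymptotically sharp in higher dimensions}

\vspace{4ex}
\begin{minipage}{11cm}
\small
We determine the asymptotics of the largest acyclicity radius of a
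$d$-dimensional simplicial complex with $N$ faces of dimension $d-1$, each
of degree at least $k$. For all $d\geq 2$ and $k\geq d+2$, and over any
field, it is $(1+o(1))\log_{k-d}N$. This matches the Moore bound of
Lubotzky and Meshulam. We also improve their lower bound for quotients of
buildings.
\end{minipage}
\end{center}

\sect{Introduction}

\medskip
In \cite{LM}, Lubotzky and Meshulam extended the classical Moore bound on
the girth of a graph to simplicial complexes. Let $X$ be a finite
$d$-dimensional complex and $\K$ a field. The \emph{degree} of a
$(d-1)$-face is the number of $d$-faces containing it. The balls around a
$(d-1)$-face $\varphi$ are the sets of vertices $B_0(\varphi)=\varphi$ and
$$
B_{i+1}(\varphi)=B_i(\varphi)\cup
\{v\mid \psi\cup\{v\}\ \text{is a $d$-face for some $(d-1)$-face}\
\psi\subset B_i(\varphi)\}.
$$
The \emph{acyclicity radius} $r(X)$ is the largest $r$ such that the
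induced subcomplex $X[B_r(\varphi)]$ has $H_d(X[B_r(\varphi)];\K)=0$ for
every $\varphi$. For a graph this is half the girth, up to a bounded error.
They proved that, if $X$ has $N$ faces of dimension $d-1$, all of degree at
least $k\geq d+2$, then
$$
r(X)\leq\log_{k-d}N.
$$
Using the Ramanujan complexes of \cite{LSV}, they also constructed, for
each prime power $q$, complexes of degree $q+1$ with
$r(X)\geq C_d\log_qN-O(1)$, where $C_d$ is of order $d^{-3}$. This gives
the order of magnitude but leaves the constant undetermined.

For $d=1$ the determination of the constant is a well-known open problem.
The argument of Erd\H{o}s and Sachs \cite{ES} gives one half of the Moore
bound, and the graphs of Lubotzky, Phillips and Sarnak \cite{LPS} and of
Margulis \cite{Ma} give two thirds. Joining such a graph with $d-1$ sets of
$k$ points transports these constants to dimension $d$, but cannot improve
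on what is known for graphs. A different analogue of the girth, the least
number of faces in a $2$-cycle, was studied by Dotterrer, Guth and Kahle
\cite{DGK}.

We solve the problem in every dimension other than one. Theorem
\ref{thm-main} asserts that, for all $d\geq 2$, all $k\geq d+2$ and every
field, the largest possible value of $r(X)$ is $(1+o(1))\log_{k-d}N$. In
Section \ref{sec-system} we build an abstract incidence system along a
sparse graph. Its balls grow at a rate arbitrarily close to $k-d$, and each
small set of cells meets slightly more parity checks than it has elements.
A random cyclic lift turns this surplus into linear independence. In
Section \ref{sec-complex} we realize a cover of the lifted system by the
faces of dimensions $d$ and $d-1$ of a simplicial complex.

These complexes have vertices of unbounded degree. For complexes of bounded
vertex degree we do not determine the constant, but in Section
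\ref{sec-building} we raise $C_d$ to $(d+1)/(d(d+2))$. The probabilistic
lemma on lifts is proved in the Appendix.

\medskip
{\it Notation and conventions.}\ Except in Section \ref{sec-building}, we
fix $d\geq 2$ and $k\geq d+2$, and put
$$
D=k-d+1\geq 3.
$$
We let $p$ be the characteristic of $\K$ if this is positive, and $p=2$
otherwise. A $d$-dimensional complex with no non-zero $d$-cycle over $\F_p$
has none over $\K$, so our constructions are carried out over $\F_p$.

\sect{The incidence system}\label{sec-system}

\para{Systems}\label{para-system}
A \emph{system} consists of a finite set $\Sigma$ of \emph{cells}, disjoint
finite sets $T_0,\dots,T_d$ of \emph{checks}, and maps
$\partial_i\colon\Sigma\to T_i$. The elements of $T_i$ are said to have
\emph{type} $i$. The \emph{degree} of $\tau\in T_i$ is
$|\partial_i^{-1}(\tau)|$. A \emph{cycle} is a function $\Sigma\to\F_p$
whose sum over each set $\partial_i^{-1}(\tau)$ is zero. For
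$U\subset\Sigma$ we write $\partial U=\bigcup_i\partial_iU$. We call $U$
\emph{$\delta$-expanding} if
$$
|\partial U'|\geq(1+\delta)|U'|\quad\text{for every }U'\subset U.
$$

Our system will depend on a positive integer $m$, through the constants
$$
L=(m+1)(D+1)^{m+1},\qquad \gamma=\frac{1}{4kL(D+1)^L},
$$
and on a large integer $n$. It is built along a graph with the following
standard sparseness property.

\stat{Lemma}\label{lem-graph}
{\sl There are $\eta>0$ and $g$, depending only on $D$ and $\gamma$, with
the following property. For every large $n$ there is a simple bipartite
$(D+1)$-regular graph $G$ on $gn$ vertices in which each connected subgraph
with $h\leq\eta n$ vertices has at most $h-1+\gamma h$ edges.}

\pf
Fix a bipartite $(D+1)$-regular graph of girth at least $2/\gamma$
\cite{ES}, and let $g$ be its number of vertices. Let $G$ be a random
$n$-fold cover of it, given by independent uniform permutations on the
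edges. Then $G$ also has girth at least $2/\gamma$.

Fix a set $W$ of $h\leq n/2$ vertices, and expose one at a time the at most
$(D+1)h$ edges at its left vertices. Each ends in $W$ with conditional
probability at most $2h/n$. Hence the probability that some set of $h$
vertices spans more than $(1+\gamma/2)h$ edges is at most
$$
\Bigl(\frac{egn}{h}\Bigr)^h2^{(D+1)h}\Bigl(\frac{2h}{n}\Bigr)^{(1+\gamma/2)h}
=\bigl(C(h/n)^{\gamma/2}\bigr)^h,
$$
where $C$ is independent of $h$ and $n$. For small $\eta$ the sum over
$1\leq h\leq\eta n$ is less than $1$, so we may choose $G$ with no such
set. A connected subgraph that is not a tree has $h\geq 2/\gamma$ vertices,
and then $(1+\gamma/2)h\leq h-1+\gamma h$.
\qed

\para{Sites and blocks}\label{para-sites}
Decompose $G$ into $D+1$ perfect matchings. The edges in the first $D$
matchings are called \emph{heavy}, and have colours $0,\dots,D-1$
accordingly. The edges in the last matching are called \emph{light}.

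By greedy colouring, choose $c(x)\in\Z/(D+1)^{m+1}\Z$ for each vertex $x$
so that distinct vertices at distance at most $m$ get different values. Put
$t_x=(m+1)c(x)\in\Z/L\Z$.

We define a simple bipartite graph $\Pi$ over $G$. Its vertices, called
\emph{sites}, are the pairs $(x,t)$ with $x$ a vertex of $G$ and
$t\in\Z/L\Z$. The sites $(x,t_x)$ are \emph{special} and the others are
\emph{ordinary}. The edges of $\Pi$ are called \emph{blocks}. The blocks
over an edge $xy$ of $G$, with $x$ on the left, are as follows.

\smallskip
(\ref{para-sites}.1)\ If $xy$ is heavy, then for every $t$ we join $(x,t)$
to $(y,t)$ and to $(y,t+1)$.

\smallskip
(\ref{para-sites}.2)\ If $xy$ is light, we join $(x,t_x)$ to $(y,t_y)$.

\smallskip\noindent
Thus each site lies on two heavy blocks of each colour, and a special site
lies on one light block in addition. The light blocks are too far apart to
have much effect on the growth of balls.

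\stat{Proposition}\label{prop-growth}
{\sl Given $\varepsilon>0$, there are $m$ and $R_0$, depending only on $D$
and $\varepsilon$, such that for $R\geq R_0$ the image in $G$ of any ball
of radius $R$ in $\Pi$ has at most $(D-1)^{(1+\varepsilon)R}$ vertices.}

\pf
A heavy block changes $t$ by at most $1$. By the choice of the $t_x$, two
distinct special sites therefore cannot be joined by a path of at most $m$
heavy blocks. So a simple path of length at most $R$ in $\Pi$ contains
$h\leq R/m+1$ light blocks.

From a given vertex of $G$, walks of at most $j$ heavy edges reach at most
$$
1+D+D(D-1)+\dots+D(D-1)^{j-1}\leq 3(D-1)^j
$$
vertices, and a light edge reaches just one. Choosing first the times at
which the light blocks are used, we see that the number of vertices in the
image is at most
$$
\sum_{h\leq R/m+1}\binom{R}{h}3^{h+1}(D-1)^R.
$$
The exponential growth rate of the factor multiplying $(D-1)^R$ tends to
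zero as $m\to\infty$.
\qed

\stat{Construction}\label{cons-system}
We define a system $\Sigma$. Each block carries $k$ cells, together with
one check of each of the types $2,\dots,d$. These $d-1$ \emph{inner} checks
are the values of $\partial_2,\dots,\partial_d$ on all $k$ cells of the
block.

A site $a$ of degree $n_a\in\{2D,2D+1\}$ in $\Pi$ carries $n_a$ checks,
numbered by $\Z/n_a\Z$. They have type $1$ if $a$ is on the left and type
$0$ if $a$ is on the right. We also number the blocks at $a$ by
$\Z/n_a\Z$: the two blocks of colour $j$ get the numbers $j$ and $j+D$, and
the light block, if there is one, gets $2D$. Of the $k=(d-1)+D$ cells of
block number $i$, we send $d-1$ to check number $i$, and one to each of the
checks $i+1,\dots,i+D$. Doing this at both ends of every block defines
$\partial_0$ and $\partial_1$.

Every check has degree exactly $k$. We shall use two further properties.

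\smallskip
(\ref{cons-system}.1)\ Any $u\geq 1$ cells of one block meet all its $d-1$
inner checks and at least $u-d+2$ checks at either end. Counting one end
only, they therefore meet at least $u+1$ checks.

\smallskip
(\ref{cons-system}.2)\ The two blocks of colour $j$ at $a$ meet the
intervals of checks $[j,j+D]$ and $[j+D,j+2D]$. These have two elements in
common if $a$ is ordinary, and only one if $a$ is special.

\stat{Proposition}\label{prop-expand}
{\sl Let $W$ be a set of at most $\eta n$ vertices of $G$. The set of cells
lying over the edges of $G[W]$ is $(\gamma/2)$-expanding.}

\pf
Let $U$ be a non-empty set of such cells, and let $H$ be the subgraph of
$G$ formed by the edges under $U$. Different components of $H$ contribute
disjoint sets of checks, so we may assume that $H$ is connected. Let $h$ be
its number of vertices. Choose a rooted spanning tree of $H$, and let $U'$
be the part of $U$ over this tree. We first prove that
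\begin{equation}\tag{\ref{prop-expand}.1}
|\partial U'|-|U'|\geq h(D+1)^{-L}.
\end{equation}

For a site $a$ over a vertex $y$ of $H$, let $U_a$ be the set of cells of
$U'$ whose block ends at $a$ and lies over the edge from $y$ to its parent.
If $y$ is the root, put $U_a=\emptyset$. Define
$$
s(a)=\#\{\text{inner checks in }\partial U_a\}
+\#\{\text{checks at $a$ in }\partial U'\}-|U_a|.
$$
The sum of all the $s(a)$ is $|\partial U'|-|U'|$.

Call $a$ \emph{active} if it carries a check in $\partial U'$. An inactive
site has $s(a)=0$. For an active site there are three cases.

\smallskip
$\bullet$ If $U_a$ is empty, then $s(a)\geq 1$.

$\bullet$ If $U_a$ meets exactly one block, then $s(a)\geq 1$ by
(\ref{cons-system}.1).

$\bullet$ If $U_a$ meets two blocks, then (\ref{cons-system}.1) and
(\ref{cons-system}.2) give $s(a)\geq 0$, and $s(a)\geq 1$ when $a$ is
special.

\smallskip
Call $y$ \emph{good} if $s(a)\geq 1$ for some site $a$ over $y$. Let
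$P_y\subset\Z/L\Z$ be the set of $t$ for which $(y,t)$ is active. This set
is never empty, and the root is good.

Suppose that $y$ is not good, and let $x$ be its parent. Then every active
site $a$ over $y$ is ordinary and $U_a$ meets two blocks. Hence $xy$ is
heavy, $P_y\neq\Z/L\Z$, and $P_x$ contains both $P_y$ and one of its
translates $P_y\pm 1$. It follows that $|P_x|>|P_y|$. Consequently every
vertex is good or has a good ancestor at distance less than $L$. A vertex
has at most $(D+1)^L$ descendants at distance less than $L$, itself
included. So there are at least $h(D+1)^{-L}$ good vertices, which proves
(\ref{prop-expand}.1).

Each edge of $G$ carries at most $2kL$ cells. By Lemma \ref{lem-graph}, at
most $\gamma h$ edges of $H$ lie outside the tree. Therefore
$|U\setminus U'|\leq 2kL\gamma h$ and $|U|\leq 4kLh$. Since
$(D+1)^{-L}=4kL\gamma$, we obtain
$$
|\partial U|-|U|\geq 4kL\gamma h-2kL\gamma h\geq\frac{\gamma}{2}|U|.
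$$
\qed

\para{Cyclic lifts}\label{para-lift}
Expansion alone does not exclude cycles, because all the coefficients in
the checks equal $1$. We make them behave generically by a cyclic lift, as
in the construction of codes from protographs \cite{Th}. A true covering
would retain the cycles of $\Sigma$, so we alter one cell in each fibre.

For a prime $M\geq 5$, let
$$
E=\{(t,\dots,t)\mid t\neq 0\}\cup\{(0,1,\dots,1),\ (2,0,\dots,0)\}
\subset(\Z/M\Z)^{d+1},
$$
with coordinates indexed by $0,\dots,d$. Given elements
$c_{\sigma,i}\in\Z/M\Z$ for $\sigma\in\Sigma$ and $0\leq i\leq d$, we
define a system by
$$
\til\Sigma=\Sigma\times E,\qquad \til T_i=T_i\times\Z/M\Z,\qquad
\partial_i(\sigma,e)=(\partial_i\sigma,\ e_i+c_{\sigma,i}).
$$
Every coordinate projection of $E$ is surjective. So if all degrees in
$\Sigma$ are $k$, all degrees in $\til\Sigma$ are at least $k$.

\stat{Lemma}\label{lem-lift}
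{\sl Let $0<\delta\leq 1$. There is a prime $M$, depending only on $d$,
$k$, $p$ and $\delta$, with the following property. For every system
$\Sigma$ with all degrees equal to $k$, one can choose the $c_{\sigma,i}$
so that no non-zero cycle of $\til\Sigma$ is supported over a
$\delta$-expanding subset of $\Sigma$.}

\medskip
The proof is given in Section \ref{sec-appendix}. Until then, $\til\Sigma$
denotes such a lift of the system of \ref{cons-system}, with
$\delta=\gamma/2$.

\sect{The simplicial complexes}\label{sec-complex}

\stat{Theorem (\cite{LM})}\label{thm-upper}
{\sl Let $X$ be a $d$-dimensional complex with $N$ faces of dimension
$d-1$, all of degree at least $k$. Then $r(X)\leq\log_{k-d}N$.}

\medskip
We recall the short argument.

\pf
Let $\alpha_i$ and $\beta_i$ be the numbers of faces of dimensions $d-1$
and $d$ in $X[B_i(\varphi)]$. A $d$-face with a facet in $B_i(\varphi)$
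lies in $B_{i+1}(\varphi)$. If it does not lie in $B_i(\varphi)$, it has
only one such facet. Hence
$$
k\alpha_i\leq(d+1)\beta_i+(\beta_{i+1}-\beta_i).
$$
For $i\leq r(X)$ the boundary map on $d$-chains of $X[B_i(\varphi)]$ is
injective, so $\beta_i\leq\alpha_i$. Thus
$\alpha_{i+1}\geq(k-d)\alpha_i$ for $i<r(X)$, while $\alpha_0=1$.
\qed

\stat{Construction}\label{cons-complex}
We now turn cells into $d$-faces and checks into $(d-1)$-faces. The
difficulty is that a face of a simplicial complex must be determined by its
vertices. We achieve this by additive secret sharing: the name of a check
is written as a sum of $d$ terms, one stored at each of its vertices.

Each check of $\til\Sigma$ is located at a site or on a block. At most
$(2D+1)M$ checks have the same type and location. Fix an $\F_p$-vector
space $V$ of least dimension with $|V|\geq(2D+1)M$. Give each check $\tau$
a label $\ell(\tau)\in V$, so that distinct checks of the same type and
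location have distinct labels.

For $\sigma\in\til\Sigma$, let $a_0(\sigma)$ and $a_1(\sigma)$ be the left
and right ends of its block. For $i\geq 2$ let $a_i(\sigma)$ be a fixed
dummy symbol. Consider the arrays $y=(y_{ij})$ of elements of $V$, indexed
by the pairs $i\neq j$ in $\{0,\dots,d\}$, that satisfy
\begin{equation}\tag{\ref{cons-complex}.1}
\sum_{i\neq j}y_{ij}=\ell(\partial_j\sigma)\qquad(0\leq j\leq d).
\end{equation}
To each such pair $(\sigma,y)$ we attach the simplex with the $d+1$
vertices
$$
v_i(\sigma,y)=\bigl(i,\ a_i(\sigma),\ (y_{ij})_{j\neq i}\bigr)
\qquad(0\leq i\leq d).
$$
We say that $v_i(\sigma,y)$ has type $i$. Let $X$ be the complex formed by
these simplices and their subsets.

Let $A$ be the additive group of arrays for which all the sums in
(\ref{cons-complex}.1) are zero. It is a $p$-group of order
$|V|^{d^2-1}$, and it acts on $X$ by translation.

\stat{Proposition}\label{prop-complex}
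{\sl (a) The group $A$ acts freely on the faces of $X$ of dimensions $d$
and $d-1$. The orbits correspond to the cells and to the checks of
$\til\Sigma$, respectively.

(b) A $(d-1)$-face over $\tau\in\til T_j$ lies in exactly one $d$-face over
each cell of $\partial_j^{-1}(\tau)$, and in no other $d$-face. In
particular, its degree is at least $k$.

(c) If $W$ is a set of at most $\eta n$ vertices of $G$, then no non-zero
$d$-cycle of $X$ over $\F_p$ is supported over $G[W]$.}

\pf
Consider the face obtained by omitting $v_j(\sigma,y)$. Its vertices
determine the type $j$ of the check $\partial_j\sigma$. They determine its
location, which is the site $a_1(\sigma)$ for $j=0$, the site $a_0(\sigma)$
for $j=1$, and the block joining these sites for $j\geq 2$. They also
determine its label, by the $j$-th equation in (\ref{cons-complex}.1). So
the face determines $\partial_j\sigma$.

The whole simplex therefore determines $y$ and all the
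$\partial_j\sigma$. Two distinct cells with the same checks would give a
non-zero cycle over a single edge of $G$. This is excluded by Proposition
\ref{prop-expand} and Lemma \ref{lem-lift}. Hence the $d$-faces correspond
bijectively to the pairs $(\sigma,y)$.

A $(d-1)$-face over $\tau\in\til T_j$ specifies the entries $y_{il}$ with
$i\neq j$, subject to the $j$-th equation. Given any $\sigma$ with
$\partial_j\sigma=\tau$, the $l$-th equation determines the missing entry
$y_{jl}$ uniquely, for each $l\neq j$. This proves (b). For a fixed
$\sigma$ the solutions of (\ref{cons-complex}.1) form a coset of $A$, so
(a) follows as well.

To prove (c), orient all faces by the order of the types. The sign with
which a $(d-1)$-face occurs in a boundary then depends only on the omitted
type. So a $d$-cycle is a function whose sum over the $d$-faces containing
any given $(d-1)$-face is zero.

The cycles supported over $G[W]$ form an $\F_p[A]$-module. If it is
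non-zero, it contains a non-zero vector fixed by the $p$-group $A$. By (a)
and (b), this vector is the pull-back of a non-zero cycle of $\til\Sigma$
supported over $G[W]$. This contradicts Proposition \ref{prop-expand} and
Lemma \ref{lem-lift}.
\qed

\stat{Theorem}\label{thm-main}
{\sl Let $d\geq 2$ and $k\geq d+2$, and let $\K$ be any field. Let
$R_{d,k}(N)$ be the largest acyclicity radius of a $d$-dimensional complex
with at most $N$ faces of dimension $d-1$, all of degree at least $k$.
Then}
$$
R_{d,k}(N)=(1+o(1))\log_{k-d}N\qquad(N\to\infty).
$$

\pf
The upper bound is Theorem \ref{thm-upper}. For the lower bound, fix
$\varepsilon>0$ and choose $m$ as in Proposition \ref{prop-growth}. This
fixes $L$, $\gamma$, $\eta$, $g$, $M$ and $V$, all independently of $n$. By
Proposition \ref{prop-complex}, the complex $X$ has $Cn$ faces of dimension
$d-1$, with $C$ independent of $n$, and all of them have degree at least
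$k$. Take $n=\lfloor N/C\rfloor$.

Let $\varphi$ be a $(d-1)$-face of $X$. It has a vertex of type $0$ or $1$;
let $a$ be the site of that vertex. Every $d$-face has one vertex of each
of these two types, and their sites are adjacent in $\Pi$. By induction on
$r$, the sites of all vertices of types $0$ and $1$ in $B_r(\varphi)$ lie
within distance $r+1$ of $a$.

Let $W$ be the image of these sites in $G$. All $d$-faces of
$X[B_r(\varphi)]$ lie over $G[W]$. For large $r$, Proposition
\ref{prop-growth} gives
$$
|W|\leq(k-d)^{(1+\varepsilon)(r+1)}.
$$
If the right-hand side is at most $\eta n$, then
$H_d(X[B_r(\varphi)];\K)=0$ by Proposition \ref{prop-complex}(c).
Therefore
$$
r(X)\geq\frac{1}{1+\varepsilon}\log_{k-d}N-O(1),
$$
where the implied constant is independent of $N$. Since $\varepsilon$ is
arbitrary, the theorem follows.
\qed

\stat{Remark}
The hypothesis $d\geq 2$ enters in \ref{cons-system}, where the $k$ cells
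of a block must meet $D+1=k-d+2$ different checks at each end. This is
impossible for $d=1$, and the method says nothing about the girth of
graphs. Note also that $X$ has only boundedly many vertices of types
$2,\dots,d$, so its vertex degrees are unbounded.

\sect{The congruence quotients}\label{sec-building}

\para{Situation}
In this section $d\geq 1$, $\nu=d+1$, and $q$ is a prime power. Let
$F=\F_q((1/t))$, with $|t|=q$ and valuation ring $\O_F$. Let $\Delta$ be
the building of $\SL_\nu(F)$. It is a contractible $d$-dimensional complex
in which every $(d-1)$-face has degree $q+1$.

Choose a central division algebra of degree $\nu$ over $\F_q(t)$ that
splits over $F$, and a maximal $\F_q[t]$-order $\O$ in it. The group
$\Gamma$ of elements of $\O$ of reduced norm one is a cocompact lattice in
$\SL_\nu(F)$ (cf.\ \cite{LSV}). For an irreducible polynomial $f$ of degree
$m$ at which the algebra is unramified, put
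$$
\Gamma(f)=\Gamma\cap(1+f\O),\qquad X_f=\Gamma(f)\backslash\Delta.
$$
The index of $\Gamma(f)$ in $\Gamma$ is at most
$|\SL_\nu(\F_{q^m})|\leq q^{m(\nu^2-1)}$.

\stat{Theorem}\label{thm-building}
{\sl The quotient $X_f$ is a simplicial complex with the same vertex links
as $\Delta$. If $N$ is its number of $(d-1)$-faces, then}
$$
r(X_f)\geq\nu(m-1)\geq\frac{d+1}{d(d+2)}\log_qN-O(1).
$$

For $d=1$ this is the constant $2/3$ of \cite{LPS} and \cite{Ma}, whose
norm argument we adapt.

\pf
Given two lattices in $F^\nu$, write them as
$\Lambda_0=\bigoplus\O_Fe_i$ and $\Lambda=\bigoplus t^{b_i}\O_Fe_i$ with
$b_1\geq\dots\geq b_\nu$. Let $\bar b$ be the mean of the $b_i$, and put
$$
\rho_j(\Lambda_0,\Lambda)=\sum_{i\leq j}(b_i-\bar b),\qquad
\rho=\max_{0\leq j\leq\nu}\rho_j=\frac12\sum_i|b_i-\bar b|.
$$
If $\Lambda=u\Lambda_0$, then
$\rho_j=\log_q\|{\wedge^j}u\|-(j/\nu)\log_q|\det u|$, where the operator
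norm is taken with respect to $\Lambda_0$. So $\rho$ satisfies the triangle
inequality, and it is a metric on the vertices of $\Delta$. Adjacent
vertices are at distance at most $\nu/4$.

Let $u\in\Gamma(f)$ with $u\neq 1$. Since the algebra is a division
algebra, $\det(u-1)$ is a non-zero polynomial, and it is divisible by
$f^\nu$. It is also an alternating sum of the traces of the $\wedge^ju$.
Hence, for every vertex $x$,
\begin{equation}\tag{\ref{thm-building}.1}
\rho(x,ux)\geq\log_q|\det(u-1)|\geq\nu m.
\end{equation}
In particular $x$ and $ux$ are at least four edges apart, which gives the
first assertion.

Next let $[\Lambda]$ be a vertex of a $d$-face of $\Delta$. Among the other
vertices of this face are classes $[\Lambda^-]$ and $[\Lambda^+]$, where
$\Lambda^-\subset\Lambda\subset\Lambda^+$ are inclusions of colength one.
Such an inclusion increases $\sum_{i\leq j}b_i$ by $0$ or $1$, and
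increases $\bar b$ by $1/\nu$. Therefore
$$
\rho_j(\Lambda_0,\Lambda)\leq
\min\Bigl\{\rho_j(\Lambda_0,\Lambda^-)+1-\frac j\nu,\ \
\rho_j(\Lambda_0,\Lambda^+)+\frac j\nu\Bigr\}.
$$
One of the two increments is at most $1/2$. By induction, a ball
$B_r(\varphi)$ in $\Delta$ lies within $\rho$-distance $R=\nu/4+r/2$ of a
fixed vertex of $\varphi$.

Take $r=\nu(m-1)$, so that $2R+\nu/4<\nu m$. By (\ref{thm-building}.1), the
subcomplex induced on a $\rho$-ball of radius $R$ maps isomorphically onto
an induced subcomplex of $X_f$. By induction on $i\leq r$, the balls $B_i$
in $X_f$ are then the images of those in $\Delta$, and they induce
isomorphic subcomplexes. A subcomplex of $\Delta$ has no non-zero
$d$-cycle, so $r(X_f)\geq\nu(m-1)$. Finally, $N=O(q^{m(\nu^2-1)})$.
\qed

\sect{Appendix: Proof of Lemma \ref{lem-lift}}\label{sec-appendix}

\para{The choice of $M$}
The primes modulo which $p$ has order less than $y$ all divide
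$\prod_{j<y}(p^j-1)$, so there are at most $y^2\log_2p$ of them. Comparing
with the number of primes up to $y^3$, we find arbitrarily large primes
$M\neq p$ modulo which $p$ has order at least $M^{1/3}$. Let $M\geq 5$ be
such a prime. The primitive $M$-th roots of unity in $\overline{\F}_p$ form
at most $M^{2/3}$ Frobenius orbits. Fix a set $Z$ of representatives.

We choose the $c_{\sigma,i}$ independently and uniformly at random. Two
cells of $\Sigma$ are called adjacent if they share a check. The resulting
graph has maximum degree at most $\kappa=(d+1)k$.

\para{The Fourier transform of a cycle}\label{para-fourier}
As for the sum complexes of \cite{LMR}, we study cycles through characters
of $\Z/M\Z$. Let $z$ be a non-zero cycle of $\til\Sigma$. Representing
residues by $0,\dots,M-1$, put
$$
P_{\sigma,i}(T)=\sum_{e\in E}z(\sigma,e)T^{e_i}\in\F_p[T].
$$
Let $z'$ and $z''$ be the values of $z(\sigma,\cdot)$ at $(0,1,\dots,1)$
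and $(2,0,\dots,0)$. Then
$$
P_{\sigma,1}=\dots=P_{\sigma,d},\qquad
P_{\sigma,1}-P_{\sigma,0}=z'(T-1)+z''(1-T^2).
$$

Suppose that $P_{\sigma,0}$ and $P_{\sigma,1}$ both vanish on $Z$. Then
both are scalar multiples of $1+T+\dots+T^{M-1}$. Their difference has
degree at most $2$, so $z'=z''=0$. Now $P_{\sigma,0}$ has no constant term,
so it is zero, and $z(\sigma,\cdot)=0$.

Since $z\neq 0$, there is therefore $\zeta\in Z$ for which the values
$w_{\sigma,i}=P_{\sigma,i}(\zeta)$ are not all zero. Let $U$ be a connected
component of the set of cells $\sigma$ having some $w_{\sigma,i}\neq 0$.
For $\sigma\in U$ we have
\begin{equation}\tag{\ref{para-fourier}.1}
\begin{gathered}
w_{\sigma,1}=\dots=w_{\sigma,d},\qquad
(w_{\sigma,0},w_{\sigma,1})\neq(0,0),\\
w_{\sigma,1}-w_{\sigma,0}\in\F_p\cdot(\zeta-1)+\F_p\cdot(1-\zeta^2).
\end{gathered}
\end{equation}
The cycle condition gives, for every $i$ and every $\tau\in T_i$,
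\begin{equation}\tag{\ref{para-fourier}.2}
\sum_{\sigma\in U,\ \partial_i\sigma=\tau}
\zeta^{c_{\sigma,i}}w_{\sigma,i}=0.
\end{equation}

For each non-empty connected $\delta$-expanding set $U$, let
$\mathcal{A}_U$ be the event that (\ref{para-fourier}.1) and
(\ref{para-fourier}.2) have a solution with $\zeta\in Z$ and
$w_{\sigma,i}\in\overline{\F}_p$. Subsets of $\delta$-expanding sets are
$\delta$-expanding. So it suffices to show that, with positive probability,
none of these events occurs.

\stat{Claim}\label{cla-prob}
{\sl We have $\Pr(\mathcal{A}_U)\leq
\bigl(3p^2\,2^{d+1}M^{-\delta/(6k)}\bigr)^{|U|}$.}

\pf
Fix $\zeta$. For each $\sigma\in U$, prescribe the difference
$w_{\sigma,1}-w_{\sigma,0}$ and which of $w_{\sigma,0}$, $w_{\sigma,1}$, if
either, is zero. There are at most $(3p^2)^{|U|}$ prescriptions.

Let $U_1$ be the set of $\sigma$ for which neither value is zero. For
$\sigma\notin U_1$ all the $w_{\sigma,i}$ are determined. Thus every
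$w_{\sigma,i}$ is an affine function of the $|U_1|$ unknowns
$w_{\sigma,0}$, $\sigma\in U_1$. Call a value of the unknowns
\emph{admissible} if all the $w_{\sigma,i}$ prescribed to be non-zero are
indeed non-zero.

Let $b$ be the number of equations (\ref{para-fourier}.2) that contain a
term prescribed to be non-zero. These include the equations of all checks
in $\partial U_1$, so $b\geq(1+\delta)|U_1|$. Every cell of $U$ contributes
such a term, and every check has degree $k$, so
$|U|/k\leq b\leq(d+1)|U|$. Hence the integer $s=b-|U_1|$ satisfies
$$
s\geq\frac{\delta b}{1+\delta}\geq\frac{\delta|U|}{2k},
\qquad\text{and in particular}\quad s\geq 1.
$$

The $b$ equations involve disjoint sets of the random variables
$c_{\sigma,i}$. Expose them one at a time, and follow the affine space of
solutions of the equations exposed so far. If an admissible solution
survives to the end, this space shrinks at most $|U_1|$ times. So there are
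at least $s$ steps at which the current space contains an admissible point
and the new equation holds on all of it.

Given the previous steps, a step is of this kind with probability at most
$1/M$. Indeed, fix an admissible point of the current space. At this point
the new equation contains a term $\zeta^{c_{\sigma,i}}w_{\sigma,i}$ with
$w_{\sigma,i}\neq 0$. Once the other variables are fixed, at most one value
of $c_{\sigma,i}$ satisfies the equation.

An admissible solution therefore exists with probability at most
$2^bM^{-s}$. We sum over the prescriptions and over $\zeta$, and use
$M^{2/3-s}\leq M^{-s/3}$.
\qed

\para{Conclusion}
We use the Lov\'asz local lemma in the following form
\cite[Lemma 5.1.1]{AS}. Finitely many events can be avoided simultaneously
if there are numbers $x_U\in[0,1)$ such that
$$
\Pr(\mathcal{A}_U)\leq x_U\prod_{U'}(1-x_{U'}),
$$
where $U'$ runs over the neighbours of $U$ in a dependency graph. The event
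$\mathcal{A}_U$ depends only on the $c_{\sigma,i}$ with $\sigma\in U$, so
we may take as neighbours the other sets $U'$ that meet $U$.

Put $x_U=(9\kappa)^{-|U|}$. In a graph of maximum degree at most $\kappa$,
a given vertex lies in at most $(e\kappa)^u\leq(3\kappa)^u$ connected sets
of $u$ vertices. Hence
$\sum_{U'\ni\sigma}x_{U'}\leq\sum_{u\geq1}3^{-u}=1/2$ for each $\sigma$,
and the product above is at least $2^{-|U|}$.

It is therefore enough to have
$\Pr(\mathcal{A}_U)\leq(18\kappa)^{-|U|}$. By Claim \ref{cla-prob}, this
holds as soon as $M$ is large enough in terms of $d$, $k$, $p$ and
$\delta$. This proves Lemma \ref{lem-lift}.
\qed

\end{document}
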